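\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{itemsep=2pt,topsep=3pt}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Bias}{\mathrm{Bias}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Avg}{\operatorname{Avg}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{\textbf{Hidden Linearity Implies Linearity: Sharp Bias Bounds for Two-Way Fixed Effects Regressions with Covariates}}
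\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under conditional parallel trends, Caetano and Callaway split the misspecification bias of a two-way fixed effects regression into five terms and give five conditions that remove them. Three of the terms are \textit{hidden}: they arise because the covariates are differenced. We show that, with two or more treated cohorts and connected covariate support, the three conditions for the hidden terms imply the other two. The implication is stable. For regular covariate densities, the entire bias is bounded by the mean-square size of the hidden terms, with a constant that is of optimal order in a condition number and is free of the numbers of periods and covariates. We find the exact constant for exchangeable Gaussian covariates, and its long-panel limit for stationary Gaussian covariates, where at least half of all misspecification is hidden. We also give a closed-form bias bound that is sharp for every design, including the two-period design.
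\end{abstract}

\noindent\textbf{JEL Codes:} C14, C21, C23

\medskip
\noindent\textbf{Keywords:} Difference-in-Differences, Time-Varying Covariates, Hidden Linearity Bias, Two-way Fixed Effects Regression, Staggered Adoption, Pexider Equation

\section{Introduction}

This paper is about difference-in-differences (DiD) applications in which parallel trends is assumed only among units with the same covariates, and in which the researcher runs the two-way fixed effects (TWFE) regression
\begin{equation}\label{eq:twfe}
Y_{it}=\theta_t+\eta_i+\alpha D_{it}+X_{it}'\beta+e_{it}.
\end{equation}
Here $D_{it}$ is a binary treatment, $X_{it}$ is a vector of time-varying covariates, and $\theta_t$ and $\eta_i$ are period and unit effects. \citet{cc}, henceforth CC, show that $\alpha$ equals a weighted average $\alpha^w$ of conditional treatment effects plus a misspecification bias. Their Theorem 1 covers two periods and their Theorem 3 covers staggered adoption.

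In the staggered case, CC split the bias into five terms and remove each by a separate condition on the mean untreated trend between a base period $s$ and another period $t$. The trend must be free of (1) time-invariant covariates, (2) covariates from other periods, and (3) covariate levels, so that it is a function of $X_t-X_s$ alone. This function must then be (4) linear, with (5) a slope that is the same for all $s$ and $t$. CC call the bias from the first three terms \textit{hidden linearity bias}. Conditions (1)--(3) appear to concern which variables matter, while Conditions (4) and (5) concern functional form. The decomposition does not say how large the bias can be or how its parts are related. We answer both questions.

First, we bound the bias under the assumptions of the decomposition alone (Theorem \ref{thm:bound}). The bound is $\bar\chi\delta$, where $\delta$ measures how far the untreated trend is from the linear model and $\bar\chi$ is an explicit function of the overlap constant and the residualized treatment. It is attained for every joint distribution of treatment timing and regressors.

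Second, we show that Conditions (4) and (5) are redundant when there are at least two treated cohorts and the covariates have connected support (Theorem \ref{thm:rigid}). Trends add up across periods, and so do changes in covariates. The only functions that respect both sums are affine and share one slope. With a single cohort the implication fails.

Our main result makes this quantitative. Let $H$ be the root-mean-square size of the three hidden terms. Theorem \ref{thm:main} gives
\begin{equation}\label{eq:main}
|\alpha-\alpha^w|\le 30\,\kappa\,\bar\chi\,H,
\end{equation}
where $\kappa$ is a condition number of the density of the within-transformed covariates. The covariates may be serially dependent and non-Gaussian, the untreated trend is unrestricted, and the number of periods and number of covariates do not enter the constant. The power of $\kappa$ cannot be lowered.

Finally, we compute the smallest possible share of squared misspecification that is hidden when the covariates are Gaussian (Theorem \ref{thm:gauss}). With exchangeable covariates, $T$ periods, and $b\le T-2$ cohorts, it is exactly $(b-1)/(2b)$. For every stationary Gaussian process whose autocovariances tend to zero, the share computed over all pairs of periods tends to $1/2$ as $T$ grows. In such settings, replacing the linear term in \eqref{eq:twfe} with arbitrary functions of the differenced covariates removes at most about half of the squared error in the model for untreated trends.

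Our work is related to the decompositions of TWFE coefficients in \citet{dcdh}, \citet{gb}, and \citet{ishimaru}. Like CC, Ishimaru imposes linearity and time-constant slopes as an assumption. \citet{blandhol} and \citet{chen} characterize the assignment mechanisms under which a regression is causal whatever the outcome model. We instead leave assignment unrestricted, apart from overlap, and study the outcome model. \citet{clarke} and \citet{habibnia} point out that learning from transformed covariates can fail in nonlinear panel models, and our results give lower bounds on the resulting approximation error. The mathematical ideas we borrow are credited where they are used.

Section \ref{sec:setup} introduces the assumptions. Section \ref{sec:bound} gives the sharp bias bound. Section \ref{sec:mp} shows that the hidden terms control the others, and Section \ref{sec:gauss} computes the constants for Gaussian covariates. Section \ref{sec:concl} concludes. Proofs are in the appendices.

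\section{Setup}\label{sec:setup}

There are $T\ge2$ periods. A unit's cohort $G\in\{2,\dots,T+1\}$ is the period in which it is first treated, and $U=\mathbf 1\{G=T+1\}$ indicates that it is never treated. Let $X_t\in\R^k$, let $\X$ be the $T\times k$ matrix with rows $X_t'$, let $Z$ collect time-invariant covariates, and put $W=(\X,Z)$. Write $\pi_g=\P(G=g)$, $\pi_0=\P(U=1)$, and $p_0(W)=\P(U=1|W)$. We use $\E_0$ for expectations among never-treated units and set $\|y\|_0^2=\E_0|y|^2$. All statements concern population quantities, and outcomes and time-varying covariates have finite second moments. The following assumptions are those of CC.

\begin{assumption}[Staggered Adoption and No Anticipation]\label{as:stag}
$D_t=\mathbf 1\{t\ge G\}$ and $Y_t=Y_t(G)$, and $Y_t=Y_t(0)$ when $t<G$.
\end{assumption}

\begin{assumption}[Overlap]\label{as:overlap}
$p_0(W)\ge\epsilon$ almost surely, for some $\epsilon>0$.
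\end{assumption}

\begin{assumption}[Conditional Parallel Trends]\label{as:pt}
For $t\ge2$, $\E[Y_t(0)-Y_{t-1}(0)|W,G]$ does not depend on $G$.
\end{assumption}

\subsection{The Coefficient and Its Bias}

Variables without a time subscript are $T$-vectors, and a dot denotes subtraction of the average over time. The fitted values available to the regression, apart from the treatment, form the space
\[
\cL=\{\dot\lambda+\dot\X\beta:\lambda\in\R^T,\ \beta\in\R^k\}.
\]
Let $\ell$ be the $L^2$ projection of $\dot D$ on $\cL$, and define
\[
R=\dot D-\ell,\qquad V=\E|R|^2,\qquad V_1=\E[(1-U)|R|^2].
\]
We assume $V>0$, so that $\alpha=\E[R'Y]/V$. With $\mathrm{ATT}_{g,t}(W)=\E[Y_t(g)-Y_t(0)|W,G=g]$, the causal part of $\alpha$ in CC's Theorem 3 is
\[
\alpha^w=\sum_{g\le T}\sum_{t\ge g}\E\Big[\frac{\pi_gR_t}{V}\,\mathrm{ATT}_{g,t}(W)\,\Big|\,G=g\Big],
\]
where the first sum runs over cohorts with $\pi_g>0$. The weights sum to one and may be negative. Our object of interest is $\Bias:=\alpha-\alpha^w$. Define the untreated trend $m$ and the imbalance $a$ by
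\[
m=\E[\dot Y|W,U=1],\qquad a=\frac{\pi_0\,\E[R|W]}{V\,p_0(W)}.
\]
The next lemma restates CC's decomposition in the form we need.

\begin{lemma}\label{lem:rep}
Under Assumptions \ref{as:stag}--\ref{as:pt}, $\E_0[a'l]=0$ and $\Bias=\E_0[a'(m-l)]$ for every $l\in\cL$.
\end{lemma}

\section{Interpreting TWFE Regressions}\label{sec:bound}

Let $\delta=\min_{l\in\cL}\|m-l\|_0$ be the lack of fit of the linear model among never-treated units, and let $\chi=\|a\|_0$. Computing $\chi$ requires the propensity scores given all of $W$. Our first result replaces it with a quantity that requires only a linear projection.

\begin{theorem}\label{thm:bound}
Under Assumptions \ref{as:stag}--\ref{as:pt},
\[
|\Bias|\le\chi\delta\le\bar\chi\delta,\qquad\text{where}\qquad \bar\chi^2:=\frac{\pi_0}{V^2}\Big(\frac{V_1}{\epsilon}-V\Big).
\]
The bound is sharp for every design. Fix a distribution of $(G,\X)$ with $V>0$ and $\P(U=1|\X)\ge\epsilon$, and fix $\delta_0\ge0$. As $Z$ and the potential outcomes vary subject to Assumptions \ref{as:stag}--\ref{as:pt} and $\delta\le\delta_0$, the bias takes exactly the values in $[-\bar\chi\delta_0,\bar\chi\delta_0]$.
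\end{theorem}

By Jensen's inequality, $\delta^2\le\min_{l\in\cL}\|\dot Y-l\|_0^2$, which is the expected sum of squared residuals from a TWFE regression on the never-treated units. Given $\epsilon$, two regressions therefore deliver a bound on the bias with no further assumptions.

With two periods, let $D$ now denote the scalar treatment indicator, let $\pi=\P(D=1)$, and let $v$ be the residual variance from projecting $D$ on $(1,X_2-X_1)$. Let $w$ be the weights in CC's Theorem 1, and let $\xi$ be the sum of their Terms (A), (B), and (C) before weighting. Theorem \ref{thm:bound} then reads
\[
\Bias^2\le(1-\pi)\,\E[\xi^2|D=0]\left(\frac{\E[w^2|D=1]}{\pi\epsilon}-\frac1v\right).
\]

\begin{remark}[Comparison with omitted variable bounds]
The step $|\Bias|\le\chi\delta$ is the Cauchy--Schwarz argument behind the omitted variable bounds of \citet{long} and, for two-period DiD, \citet{wang}. In those papers the strength of selection is a sensitivity parameter. Theorem \ref{thm:bound} adds its exact maximum for the staggered TWFE coefficient under overlap. Also, the bias vanishes for all trends if and only if $\E[R|W]=0$, which is the DiD analog of the conditions in \citet{blandhol} and \citet{chen}.
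\end{remark}

\section{Multiple Periods and Variation in Treatment Timing}\label{sec:mp}

We now relate $\delta$ to hidden linearity. Fix a nonempty set $\cB$ of \textit{base periods}, let $b=|\cB|$, and let $\cE$ be the set of pairs of distinct periods that contain a base period. CC's decomposition uses $\cB=\{g-1:g\le T,\ \pi_g>0\}$, in which case $b$ is the number of treated cohorts. Our results allow any $\cB$. When $b\ge T-1$, $\cE$ contains all pairs.

For $e=\{s,t\}$ with $s<t$, write $\Delta_ey=y_t-y_s$, and define
\[
f_e=\E_0[\Delta_em\,|\,\Delta_eX],\qquad h_e=\Delta_em-f_e.
\]
Up to sign, $h_e$ is the sum of the hidden terms (MB-1), (MB-2), and (MB-3) in CC's Proposition 2. Conditions (1)--(3) say that $h_e=0$ for all $e\in\cE$. The remaining terms, (MB-4) and (MB-5), are the gap between $f_e$ and the linear model. We measure hidden and total misspecification by
\[
H^2=\frac1b\sum_{e\in\cE}\|h_e\|_0^2,\qquad S^2=\min_{l\in\cL}\frac1b\sum_{e\in\cE}\|\Delta_e(m-l)\|_0^2.
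\]
All five conditions hold exactly when $S=0$. The \textit{minimal hidden share} is
\[
\gamma=\inf H^2/S^2,
\]
where the infimum is over square-integrable trends that are functions of $\dot\X$ and have $S>0$. (Set $\gamma=1$ if there are none.) It depends only on $\cB$ and the never-treated distribution of $\dot\X$. Restricting to functions of $\dot\X$ loses nothing.

\begin{lemma}\label{lem:reduce}
For every square-integrable trend $m(W)$, $\gamma S^2\le H^2\le S^2$ and $\delta\le S$. If $b=T$, then $\delta=S$.
\end{lemma}

\subsection*{Conditions (4) and (5) Are Redundant}

The within-transformed covariates take values in $\mathcal V=\{x\in\R^{T\times k}:\sum_tx_t=0\}$.

\begin{assumption}[Connected Support]\label{as:conn}
Among never-treated units, $\dot\X$ has a density that is positive almost everywhere on a connected open subset of $\mathcal V$ and zero outside it.
\end{assumption}

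\begin{theorem}\label{thm:rigid}
\begin{enumerate}[label=(\roman*)]
\item Suppose that Assumptions \ref{as:stag}--\ref{as:conn} hold, $T\ge3$, and $b\ge2$. If $H=0$, then $S=0$ and $\alpha=\alpha^w$.
\item Suppose there is one treated cohort $g$ and $\cB=\{g-1\}$. For every never-treated covariate distribution satisfying Assumption \ref{as:conn}, there is a model satisfying Assumptions \ref{as:stag}--\ref{as:pt} with $H=0$, no treatment effects, and $\alpha\ne0$.
\end{enumerate}
\end{theorem}

Part (i) starts from trends that may be nonlinear in the change in covariates, with a different function for each pair of periods. It concludes that the linear model is correct. With two base periods, every pair in $\cE$ belongs to a triangle of pairs, and around a triangle the trends satisfy Pexider's equation $f(x)+g(y)=h(x+y)$.\footnote{The solution of this equation is classical; see \citet{aczel}, and \citet{rado} for connected open domains. The appendix includes a short proof of the almost-everywhere version that we use.} A researcher with staggered adoption who is content to control only for changes in covariates has therefore already assumed linearity.

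\begin{remark}[The role of the support condition]\label{rem:support}
Connectedness cannot simply be dropped. Let the $X_t$ be independent and uniform on $[0,1]\cup[3,4]$, and let $Y_t(0)=\mathbf 1\{X_t\ge3\}$. Then $X_t-X_s$ determines $Y_t(0)-Y_s(0)$, so $H=0<S$.

Part (i) does extend to binary and count covariates if the support of $\X$ is $\mathcal X^T$, where $\mathcal X$ is a product of nontrivial integer intervals. Fixing the third period of a triangle gives $f(x_t-x_s)=\phi(x_t)-\psi(x_s)$. Taking $x_s=x_t$ shows that $\phi-\psi$ is constant. Hence $\phi$ has constant increments along each axis, so $\phi$ and $f$ are affine. The same holds for the other two pairs, the three slopes must agree, and the rest of the proof is unchanged.
\end{remark}

\subsection*{The Hidden Terms Bound the Bias}

Conditions (1)--(3) will rarely hold exactly. To handle departures from them, we need a quantitative version of connectedness.

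\begin{assumption}[Regular Density]\label{as:reg}
After replacing each $X_t$ by $MX_t$ for some invertible matrix $M$, the never-treated distribution of $\dot\X$ has a smooth density $e^{-\Phi}$ on $\mathcal V$ with $-I\preceq\nabla^2\Phi\preceq I$. For some $\kappa\ge1$, it satisfies the Poincar\'e inequality $\Var(\phi)\le\kappa\,\E|\nabla\phi|^2$ for all smooth, compactly supported $\phi$.
\end{assumption}

The change of variables leaves $\alpha$, $H$, and $S$ unchanged. For Gaussian covariates, $\kappa$ can be taken to be the condition number of the covariance matrix of $\dot\X$ on $\mathcal V$. More generally, the assumption holds if $I/\kappa\preceq\nabla^2\Phi\preceq I$ \citep[Section 4.8]{bgl}, although it does not require log-concavity. It places no restriction on unit averages of the covariates or on $Z$.

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{as:stag}--\ref{as:pt} hold, $T\ge3$, and $b\ge2$.
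\begin{enumerate}[label=(\roman*)]
\item If $\gamma>0$, then $|\Bias|\le\gamma^{-1/2}\chi H$. When $b=T$, the constant $\gamma^{-1/2}$ is best possible for every never-treated covariate distribution satisfying Assumption \ref{as:conn}.
\item Under Assumption \ref{as:reg}, $\gamma\ge(30\kappa)^{-2}$. Hence $S\le30\kappa H$, and \eqref{eq:main} holds.
\item For every $T$, $k$, $\cB$, and $\kappa>1$, some Gaussian distribution satisfies Assumption \ref{as:reg} and has $\gamma\le T^6/(36(\kappa-1)^2)$.
\end{enumerate}
\end{theorem}

Part (ii) says that the nonlinearity and slope variation in (MB-4) and (MB-5) cannot be large unless the hidden terms are large as well. The comparison is between mean squares: the signed contribution of the hidden terms to $\alpha$ can still cancel by accident. Part (iii) shows that $\kappa^{-2}$ is the correct order for each $T$. The example has covariates with strong unit-specific linear trends, so that all changes $X_t-X_s$ are nearly proportional.

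Part (ii) also covers densities that are not smooth. If two distributions have a density ratio in $[1/K,K]$, their values of $\gamma$ differ by a factor of at most $K^2$, because $H^2$ and $S^2$ are minima of integrals of nonnegative functions.

\begin{remark}[Related inequalities]
Theorem \ref{thm:main}(ii) is a stability result for Pexider's equation, in the spirit of the linearity test of \citet{blr}. For a sum of two independent variables, related $L^2$ inequalities are due to \citet{brown} and \citet{jb}. Here the variables are dependent, so their projection arguments do not apply directly. We instead measure second derivatives in a negative Sobolev norm. This follows the use of Poincar\'e--Lions inequalities to prove Korn inequalities, as in \citet{korn}.
\end{remark}

By Theorem \ref{thm:rigid}(ii), no such bound holds with two periods and unrestricted trends. It does hold if each period's untreated outcome depends on that period's covariates only.

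\begin{proposition}\label{prop:two}
Let $T=2$ and $m_2-m_1=g_2(X_2)-g_1(X_1)$. Suppose the never-treated distribution of $(X_1,X_2)$ on $\R^{2k}$ satisfies the conditions of Assumption \ref{as:reg}. Then, for $e=\{1,2\}$,
\[
\min_{\lambda,\beta}\|f_e-\lambda-\beta'\Delta_eX\|_0\le16\kappa\|h_e\|_0.
\]
\end{proposition}

In the notation of CC's Theorem 1, the left side is the size of Term (C) and $\|h_e\|_0$ is the size of Terms (A) and (B) together. For such trends, Condition (C) of their Theorem 2 is redundant.

\section{Exact Constants with Gaussian Covariates}\label{sec:gauss}

The constant 30 has not been optimized, and the actual hidden share can be far larger than Theorem \ref{thm:main} guarantees. This section computes it. Since $\gamma$ depends only on $\dot\X$, arbitrary unit effects and deterministic period effects may be added to the covariates in each part below.

\begin{theorem}\label{thm:gauss}
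Suppose that the never-treated covariates are Gaussian, $\dot\X$ is not constant, and $T\ge3$.
\begin{enumerate}[label=(\roman*)]
\item The infimum defining $\gamma$ is attained by a polynomial trend of degree at most two.
\item If the $X_t$ are i.i.d.\ with nonsingular covariance, then for every $k$,
\[
\gamma=\begin{cases}\dfrac{b-1}{2b}&\text{if }b\le T-2,\\[8pt]\min\Big\{\dfrac12,\ \dfrac{3(T-2)}{4T}\Big\}&\text{if }b\ge T-1.\end{cases}
\]
\item Let $b=T$ and $\Cov(X_s,X_t)=C_{st}\Omega$, where $\Omega$ is nonsingular and $C$ is a correlation matrix with $C_{st}<1$ for $s\ne t$. Let $c^2=T^{-2}\sum_{s,t}C_{st}$ with $c\ge0$. Let $\omega$ be the largest eigenvalue of the double-centered version of $C$, divided by its trace. Then
\[
\gamma\ge\tfrac12(1-c)(1-\omega).
\]
\item Let $b=T$, and let $(X_t)$ be a fixed stationary process with nonsingular variance whose autocovariance matrices tend to zero. Then $\gamma\to1/2$ as $T\to\infty$.
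\end{enumerate}
\end{theorem}

Part (i) reduces $\gamma$ to a finite eigenvalue problem involving only the covariance matrix of the covariates. Part (ii) shows how staggering matters: the share is $0$ with one cohort, $1/4$ with two, and approaches $1/2$ with many. With all pairs and $T\ge6$ it equals $1/2$, so $|\Bias|\le\sqrt2\,\chi H$, and the factor $\sqrt2$ is sharp.

Part (iii) covers every nondegenerate scalar Gaussian covariate. Indeed, $\dot X_1,\dots,\dot X_T$ are then affinely independent points of $L^2$, so they lie on a sphere, and subtracting its center (a unit effect) equalizes their variances. Here $c^2$ is the share of variance that lies between units, and $\omega$ is the share of within variance carried by the first principal component. For a random walk, the center is $(X_1+X_T)/2$, and
\[
c^2=\frac{T-2}{3T}<\frac13,\qquad\omega=\frac{3}{2(T^2-1)\sin^2(\pi/2T)}\le\frac34.
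\]
Thus $\gamma>1/20$ for every $T\ge3$, even though the condition number grows with $T$.

The function $f_e$ is the best predictor of the trend among all functions of $\Delta_eX$. Consequently, any outcome model that uses only differenced covariates retains at least a fraction $\gamma$ of the linear model's squared error. This supports CC's advice to control for covariate levels: flexibility in the differences is not a substitute.

\section{Conclusion}\label{sec:concl}

We have sharpened CC's decomposition of the TWFE coefficient in two ways. Its bias term has a closed-form bound that is sharp in every design. With staggered adoption and regular covariates, the five sources of bias also reduce to the three hidden ones, both exactly and approximately. These results concern population quantities and do not address the negative weights in $\alpha^w$. The best numerical constant in Theorem \ref{thm:main}(ii) remains open, as does the exact hidden share for non-Gaussian covariates.

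\begin{thebibliography}{99}
\bibitem[Acz\'el(1966)]{aczel} Acz\'el, J. (1966). \textit{Lectures on Functional Equations and Their Applications}. Academic Press.
\bibitem[Bakry et al.(2014)]{bgl} Bakry, D., I. Gentil, and M. Ledoux (2014). \textit{Analysis and Geometry of Markov Diffusion Operators}. Springer.
\bibitem[Blandhol et al.(2022)]{blandhol} Blandhol, C., J. Bonney, M. Mogstad, and A. Torgovitsky (2022). When is TSLS actually LATE? NBER Working Paper 29709.
\bibitem[Blum et al.(1993)]{blr} Blum, M., M. Luby, and R. Rubinfeld (1993). Self-testing/correcting with applications to numerical problems. \textit{Journal of Computer and System Sciences} 47.
\bibitem[Brown(1982)]{brown} Brown, L. D. (1982). A proof of the central limit theorem motivated by the Cram\'er--Rao inequality. In \textit{Statistics and Probability: Essays in Honor of C. R. Rao}. North-Holland.
\bibitem[Caetano and Callaway(2024)]{cc} Caetano, C. and B. Callaway (2024). Difference-in-differences when parallel trends holds conditional on covariates. arXiv:2406.15288.
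\bibitem[Carrapatoso et al.(2022)]{korn} Carrapatoso, K., J. Dolbeault, F. H\'erau, S. Mischler, and C. Mouhot (2022). Weighted Korn and Poincar\'e-Korn inequalities in the Euclidean space and associated operators. \textit{Archive for Rational Mechanics and Analysis} 243.
\bibitem[Chen(2024)]{chen} Chen, J. (2024). Potential weights and implicit causal designs in linear regression. arXiv:2407.21119.
\bibitem[Chernozhukov et al.(2022)]{long} Chernozhukov, V., C. Cinelli, W. Newey, A. Sharma, and V. Syrgkanis (2022). Long story short: Omitted variable bias in causal machine learning. NBER Working Paper 30302.
\bibitem[Clarke and Polselli(2026)]{clarke} Clarke, P. S. and A. Polselli (2026). Double machine learning for static panel models with fixed effects. \textit{The Econometrics Journal}.
\bibitem[de Chaisemartin and D'Haultf{\oe}uille(2020)]{dcdh} de Chaisemartin, C. and X. D'Haultf{\oe}uille (2020). Two-way fixed effects estimators with heterogeneous treatment effects. \textit{American Economic Review} 110.
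\bibitem[Goodman-Bacon(2021)]{gb} Goodman-Bacon, A. (2021). Difference-in-differences with variation in treatment timing. \textit{Journal of Econometrics} 225.
\bibitem[Habibnia et al.(2026)]{habibnia} Habibnia, A., E. Maasoumi, and G. Shah (2026). Double machine learning for panel data: Identification, specification, and a bank regulation effect. arXiv:2611.07249.
\bibitem[Ishimaru(2021)]{ishimaru} Ishimaru, S. (2021). What do we get from two-way fixed effects regressions? Implications from numerical equivalence. arXiv:2103.12374.
\bibitem[Janson(1997)]{janson} Janson, S. (1997). \textit{Gaussian Hilbert Spaces}. Cambridge University Press.
\bibitem[Johnson and Barron(2004)]{jb} Johnson, O. and A. Barron (2004). Fisher information inequalities and the central limit theorem. \textit{Probability Theory and Related Fields} 129.
\bibitem[Lew et al.(2023)]{lnpr} Lew, A., E. Nevo, Y. Peled, and O. E. Raz (2023). On the $d$-dimensional algebraic connectivity of graphs. \textit{Israel Journal of Mathematics} 256.
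\bibitem[Rad\'o and Baker(1987)]{rado} Rad\'o, F. and J. A. Baker (1987). Pexider's equation and aggregation of allocations. \textit{Aequationes Mathematicae} 32.
\bibitem[Wang et al.(2026)]{wang} Wang, J., P. H. C. Sant'Anna, V. Chernozhukov, and C. Cinelli (2026). Omitted variable bias in difference-in-differences designs. arXiv:2609.19386.
\bibitem[Wang and Lu(2026)]{wanglu} Wang, T. and L. Lu (2026). The second largest eigenvalue of stiffness matrices of normalized complete frameworks. arXiv:2607.05472.
\end{thebibliography}

\appendix

\section{Proofs of the Bias Bound}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:rep}}]
Write $Y_t=Y_t(0)+D_t(Y_t(G)-Y_t(0))$. Since $R$ is a function of $(G,W)$, the second summand contributes $\alpha^w$ to $\E[R'Y]/V$. The entries of $R$ sum to zero, and Assumption \ref{as:pt} gives $\E[\dot Y(0)|W,G]=m$. Hence $\Bias=\E[R'm]/V$. For any square-integrable $y(W)$, iterated expectations give $\E[R'y]/V=\E_0[a'y]$. Apply this to $y=m$ and to $y=l$, and use $\E[R'l]=0$.
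\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:bound}}]
The first inequality is Lemma \ref{lem:rep} and Cauchy--Schwarz. For the second, let $r=\E[R|W]$ and $r_1=\E[(1-U)R|W]$. Never-treated units have $R=-\ell$, so $r=r_1-p_0\ell$. From $\E[r'\ell]=0$ we get $\E[r_1'\ell]=\E[p_0|\ell|^2]=V-V_1$. Therefore
\[
\frac{V^2\chi^2}{\pi_0}=\E\Big[\frac{|r|^2}{p_0}\Big]=\E\Big[\frac{|r_1|^2}{p_0}\Big]-(V-V_1)\le\frac{1-\epsilon}{\epsilon}V_1-(V-V_1)=\frac{V_1}{\epsilon}-V,
\]
where the inequality uses $|r_1|^2\le(1-p_0)\E[(1-U)|R|^2\,|\,W]$ and $p_0\ge\epsilon$.

For sharpness, let $q_g=\P(G=g|\X)$ and $q_0=\P(U=1|\X)$. Set $Z=G$ for treated units. For never-treated units, given $\X$, set $Z=g$ with probability $\epsilon q_g/((1-\epsilon)q_0)$ for each $g\le T$, and set $Z=T+1$ otherwise. The assigned probabilities sum to at most one because $q_0\ge\epsilon$. On $\{Z=g\}$ with $g\le T$, we have $p_0=\epsilon$ and all treated units belong to one cohort. On $\{Z=T+1\}$ there are no treated units. The inequality above is then an equality, so $\chi=\bar\chi$. Now let all potential outcome vectors equal $\theta a$ for a scalar $\theta$. Then $m=\theta a$, and Lemma \ref{lem:rep} gives $\delta=|\theta|\bar\chi$ and $\Bias=\theta\bar\chi^2$. Varying $\theta$ gives the whole interval.
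\end{proof}

\section{Proofs of Results with Multiple Periods}

We use two facts about $\cE$. First, if $y_1,\dots,y_T$ are vectors and $\bar y_\cB$ is their average over $\cB$, then expanding squares gives
\begin{equation}\label{eq:lap}
\sum_{e\in\cE}|\Delta_ey|^2=T\sum_{t\in\cB}|y_t-\bar y_\cB|^2+b\sum_{t\notin\cB}|y_t-\bar y_\cB|^2.
\end{equation}
Second, if $b\ge2$ and $T\ge3$, then every pair in $\cE$ belongs to a triangle of pairs in $\cE$.

\begin{proof}[\textbf{Proof of Lemma \ref{lem:reduce}}]
By \eqref{eq:lap}, $\sum_e(\Delta_ey)^2\ge b|\dot y|^2$, with equality if $b=T$. This gives the claims about $\delta$. We have $H\le S$ because $\Delta_el$ is a function of $\Delta_eX$. Let $\bar m=\E_0[m|\dot\X]$. Replacing $m$ by $\bar m$ lowers both $H^2$ and $S^2$ by $b^{-1}\sum_e\|\Delta_e(m-\bar m)\|_0^2$. The inequality $\gamma S^2\le H^2$ holds for $\bar m$ by definition, and so it holds for $m$ because $\gamma\le1$.
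\end{proof}

The next lemma constructs assignment mechanisms. Let $d_g=(\mathbf 1\{t\ge g\})_{t=1}^T$.

\begin{lemma}\label{lem:design}
Fix a distribution $\mu$ for $\X$ and cohort shares with $0<\pi_0<1$, and let $\bar d=\sum_{g\le T}\pi_g\dot d_g$. Let $\phi_g(\X)$ be bounded functions with mean zero under $\mu$. Suppose that $\psi=\sum_{g\le T}\pi_g\phi_g(\dot d_g-\bar d)$ is orthogonal to $\cL$ in $L^2(\mu)$. Then, for any $y\in L^2(\mu)^T$, some model satisfying Assumptions \ref{as:stag}--\ref{as:pt} has never-treated distribution $\mu$, no treatment effects, $m=\dot y$, and $a$ equal to a positive multiple of $\psi$.
\end{lemma}

\begin{proof}
Let $Z$ be constant and let all potential outcome vectors equal $y(\X)$. Give cohort $g$ the density $1+\eta\phi_g$ with respect to $\mu$, where $\eta>0$ is small enough that $|\eta\phi_g|\le1$. Then $p_0\ge\pi_0/2$. For square-integrable $u(\X)$, we have $\E[(\dot D-\bar d)'u]=\eta\,\E_\mu[\psi'u]$. Taking $u\in\cL$ shows that $\ell=\bar d$, so $V>0$. Taking $u$ arbitrary then gives $a=\eta\psi/V$.
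\end{proof}

We will apply this together with a standard fact: the bounded functions orthogonal to a finite-dimensional subspace of $L^2$ are dense in its orthogonal complement.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:rigid}}]
(i) Take a triangle $\{s,t,u\}$ in $\cE$. The distribution of $(X_t-X_s,X_u-X_t)$ is equivalent to Lebesgue measure on a connected open set $O\subset\R^{2k}$, because this vector is a surjective linear image of $\dot\X$. Since $H=0$, there are measurable functions $f,g,h$, representing $m_t-m_s$, $m_u-m_t$, and $m_u-m_s$, such that
\[
f(x)+g(y)=h(x+y)\quad\text{for almost every }(x,y)\in O.
\]

Take a product of open balls $O_1\times O_2\subset O$. Choose $K$ so large that $\{|g|>K\}\cap O_2$ and $\{|h|>K\}\cap(O_1+O_2)$ each have less than half the measure of $O_2$. For almost every $x\in O_1$, there is then a $y\in O_2$ at which the equation holds with $|g(y)|\le K$ and $|h(x+y)|\le K$. So $f$ is essentially bounded on $O_1$. By symmetry $g$ is essentially bounded on $O_2$, and hence $h$ is essentially bounded on $O_1+O_2$.

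We may now apply $\partial_{x_i}\partial_{y_j}$ in the sense of distributions, which gives $\nabla^2h=0$ on $O_1+O_2$. Thus $h$ is affine there, and $f$ and $g$ are affine on $O_1$ and $O_2$ with the same slope as $h$. These local affine functions agree on overlaps, and $O$ is connected. Hence the three trends are affine in the corresponding changes in covariates, with one slope.

Every pair in $\cE$ either consists of two base periods or shares a triangle with such a pair. Any two pairs of base periods are linked by triangles within $\cB$. So the slope is common to all of $\cE$, which gives $S=0$. Lemma \ref{lem:reduce} and Theorem \ref{thm:bound} then give $\Bias=0$.

(ii) Let $y_g$ be the cosine of the first coordinate of $X_g-X_{g-1}$, and let $y_t=0$ for $t\ne g$. For $m=\dot y$, we have $H=0$. By Assumption \ref{as:conn}, $y_g$ is not almost surely affine in $\dot\X$. So there is a bounded $\phi_g$, orthogonal to all affine functions of $\dot\X$, with $\E_\mu[\phi_gy_g]\ne0$. In Lemma \ref{lem:design}, $\psi=\pi_g\pi_0\phi_g\dot d_g$ is orthogonal to $\cL$. By Lemma \ref{lem:rep}, $\alpha=\Bias$ is a positive multiple of $\E_\mu[\phi_g\dot d_g'y]=\frac{g-1}{T}\E_\mu[\phi_gy_g]\ne0$.
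\end{proof}

The main tool for Theorem \ref{thm:main} is a norm on second derivatives that is equivalent, uniformly in the dimension, to the $L^2$ distance from affine functions.

\begin{lemma}\label{lem:hess}
Let $\mu=e^{-\Phi}dx$ be a probability measure on $\R^n$ with finite second moments, where $\Phi$ is smooth and $-I\preceq\nabla^2\Phi\preceq I$. Suppose $\mu$ has Poincar\'e constant at most $\kappa$. For $h\in L^2(\mu)$, define
\[
\nu(h)=\E[h\nabla\Phi],\qquad h^\circ=h-\E h-\nu(h)'(x-\E x).
\]
Then $|\nu(h)|\le\|h\|$, and there are bounded linear operators $J_{ij}$ on $L^2(\mu)$ such that, with $\|Jh\|^2=\sum_{i,j}\|J_{ij}h\|^2$,
\begin{equation}\label{eq:two-sided}
\frac{(3/4)^3}{(1+4\kappa)^2}\|h^\circ\|^2\le\|Jh\|^2\le(5/4)^3\|h\|^2.
\end{equation}
Any linear relation with constant coefficients among the distributions $\partial_ih$ also holds among the $\nu_i(h)$. Any such relation among the $\partial_i\partial_jh$ also holds among the $J_{ij}h$.
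\end{lemma}

\begin{proof}
Since $\nabla\Phi$ is Lipschitz, it is square-integrable. Integration by parts with cutoff functions gives $\E[\nabla\Phi\nabla\Phi']=\E\nabla^2\Phi\preceq I$, and hence $|\nu(h)|\le\|h\|$. It also gives the claim about relations among the $\nu_i(h)$, and shows that $\nu(h)=\E\nabla h$ for $h\in H^1(\mu)$.

Let $\nabla^*$ be the adjoint of the gradient in $L^2(\mu)$ and let $L=\nabla^*\nabla$. This operator is essentially self-adjoint on $C_c^\infty$ \citep[Section 3.2]{bgl}, and $L\succeq1/\kappa$ on functions with mean zero. Put $A=L+4$. On vector fields, let $A$ act coordinatewise and put $\tilde A=A+\nabla^2\Phi$. As a bounded perturbation of $A$, this operator is also essentially self-adjoint on $C_c^\infty$.

On smooth functions we have the standard commutation relation $\nabla A=\tilde A\nabla$. Its adjoint gives, for $g\in H^1(\mu)$ and every smooth, compactly supported field $\psi$,
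\[
\ip{\nabla A^{-1}g}{\tilde A\psi}=\ip{A^{-1}g}{A\nabla^*\psi}=\ip{\nabla g}{\psi}.
\]
Hence $\tilde A^{-1}\nabla g=\nabla A^{-1}g$, and so
\[
\ip{\nabla g}{\tilde A^{-1}\nabla g}=\ip{g}{LA^{-1}g},\qquad\|\tilde A^{-1}\nabla g\|^2=\ip{g}{LA^{-2}g}.
\]
Next, $\frac34A\preceq\tilde A\preceq\frac54A$ implies $\frac34\tilde A^{-1}\preceq A^{-1}\preceq\frac54\tilde A^{-1}$. Also, $A^{-1}=(I+A^{-1}\nabla^2\Phi)\tilde A^{-1}$ with $\|A^{-1}\nabla^2\Phi\|\le\frac14$. Therefore
\begin{align}
\tfrac34\ip{g}{LA^{-1}g}&\le\ip{\nabla g}{A^{-1}\nabla g}\le\tfrac54\ip{g}{LA^{-1}g},\label{eq:one}\\
(\tfrac34)^2\ip{g}{LA^{-2}g}&\le\|A^{-1}\nabla g\|^2\le(\tfrac54)^2\ip{g}{LA^{-2}g}.\label{eq:two}
\end{align}

For $h\in C_c^\infty$, set $J_{ij}h=A^{-1}\partial_i\partial_jh$. For the upper bound in \eqref{eq:two-sided}, apply \eqref{eq:two} to each $g=\partial_ih$, sum over $i$, and apply \eqref{eq:one} to $g=h$, using $LA^{-1}\preceq I$ at both steps. For the lower bound, do the same with $h^\circ$, which has the same second derivatives as $h$. Both $h^\circ$ and each $\partial_ih^\circ$ have mean zero, and $LA^{-1}\succeq(1+4\kappa)^{-1}$ on such functions. This proves \eqref{eq:two-sided} on $C_c^\infty$.

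The operators and both bounds extend to $L^2(\mu)$ by continuity, and so does the identity
\[
\ip{J_{ij}h}{A\phi}=\int h\,\partial_i\partial_j(\phi e^{-\Phi})\,dx,\qquad\phi\in C_c^\infty.
\]
Since $A(C_c^\infty)$ is dense in $L^2(\mu)$, the claim about relations among the $J_{ij}h$ follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
(i) Theorem \ref{thm:bound} and Lemma \ref{lem:reduce} give $|\Bias|\le\chi S\le\gamma^{-1/2}\chi H$.

For sharpness, let $b=T$ and choose $m(\dot\X)$ with $S>0$ and $H^2/S^2$ close to $\gamma$. We may take $m$ orthogonal to $\cL$ with entries summing to zero, so that $S=\|m\|_0$. Approximate $m$ in $L^2$ by a bounded $\psi$ with the same two properties. Take all cohort shares positive. The vectors $\dot d_2,\dots,\dot d_T,0$ are affinely independent and $\pi_0>0$, so the vectors $\dot d_g-\bar d$, $2\le g\le T$, form a basis of $\{y:\sum_ty_t=0\}$. Thus $\psi$ has the form required in Lemma \ref{lem:design}. In the resulting model, $\Bias=\chi\,\E_0[\psi'm]/\|\psi\|_0$, which is arbitrarily close to $\chi S$.

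(ii) Let $m$ be a function of $\dot\X$. Replace $X_t$ by $\dot X_t+\zeta/\sqrt T$, where $\zeta\sim N(0,I_k)$ is independent of $\dot\X$. This leaves $\dot\X$ and all differences unchanged. By tensorization of the Poincar\'e inequality \citep[Section 4.3]{bgl}, the new distribution on $\R^{Tk}$ satisfies the conditions of Lemma \ref{lem:hess}. All norms below refer to it. Put $Q=\sum_{e\in\cE}\|h_e\|^2=bH^2$.

\textit{Step 1: each $f_e$ is close to affine.} For $e=\{s,t\}$, let $J^eh$ be the $k\times k$ block of $Jh$ with one derivative in $x_s$ and one in $x_t$. Since $J_{ij}=J_{ji}$,
\[
2\sum_{e\in\cE}\|J^eh\|^2\le\|Jh\|^2.
\]
The function $f_e$ depends only on $x_t-x_s$. Its derivatives in other periods vanish, and its derivatives in $x_s$ and $x_t$ are opposite. Hence
\[
J^{e'}f_e=0\quad\text{for }e'\ne e,\qquad\|Jf_e\|^2=4\|J^ef_e\|^2.
\]
Take a triangle containing $e$. A signed sum of the three differences of $m$ is zero, so the corresponding signed sum of the three $f$'s is minus that of the three $h$'s. Applying $J^e$ removes the other two $f$'s, and so $\|J^ef_e\|^2\le3\sum_{e'\in\cE}\|J^eh_{e'}\|^2$. Summing over $e$ gives
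\[
\sum_e\|Jf_e\|^2\le12\sum_{e'}\sum_e\|J^eh_{e'}\|^2\le6\sum_{e'}\|Jh_{e'}\|^2.
\]
By \eqref{eq:two-sided} and $1+4\kappa\le5\kappa$,
\begin{equation}\label{eq:nonlin}
\sum_e\|f_e^\circ\|^2\le6\,(5/3)^3(5\kappa)^2Q\le695\,\kappa^2Q.
\end{equation}

\textit{Step 2: the slopes are close to one another.} Let $\nu_j\in\R^k$ now denote the block of $\nu$ for period $j$. For $e=\{s,t\}$ with $s<t$, we have $\nu_t(f_e)=-\nu_s(f_e)=:\beta_e$, and the other blocks vanish. Thus
\[
f_e=\E f_e+\beta_e'(\Delta_eX-\E\Delta_eX)+f_e^\circ.
\]
Fix a period $j$ and a base period $o\ne j$. Put $y_t=\nu_j(m_j-m_t)$ and $c_j=y_o$. If $e=\{t,j\}\in\cE$, then $|\nu_j(h_e)|=|y_t-\beta_e|$. If $t\notin\{j,o\}$, then $\{t,o\}\in\cE$ and $|\nu_j(h_{\{t,o\}})|=|y_t-c_j|$. No pair is used twice, so
\[
\sum_{e\ni j}|\beta_e-c_j|^2\le2\sum_{e\in\cE}|\nu_j(h_e)|^2.
\]
Sum over $j$ and use $|\nu(h_e)|\le\|h_e\|$. With $\bar c_e=(c_s+c_t)/2$, the parallelogram law gives
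\[
\sum_e\Big(|\beta_e-\bar c_e|^2+\tfrac14|\Delta_ec|^2\Big)\le Q.
\]
Let $\beta$ be the average of $c_t$ over $\cB$. A base period lies in $T-1$ pairs and any other period lies in $b$ pairs. Hence \eqref{eq:lap} implies $\sum_e(|c_s-\beta|^2+|c_t-\beta|^2)\le\sum_e|\Delta_ec|^2$. By the parallelogram law again, $\sum_e|\bar c_e-\beta|^2\le\frac14\sum_e|\Delta_ec|^2$. It follows that $\sum_e|\beta_e-\beta|^2\le2Q$, and the Poincar\'e inequality gives
\begin{equation}\label{eq:slope}
\sum_e\Var\big((\beta_e-\beta)'\Delta_eX\big)\le4\kappa Q.
\end{equation}

\textit{Step 3: conclusion.} Let $l\in\cL$ have slope $\beta$ and satisfy $\E\Delta_el=\E\Delta_em$ for all $e$. Then
\[
\Delta_e(m-l)=h_e+f_e^\circ+(\beta_e-\beta)'(\Delta_eX-\E\Delta_eX).
\]
The first term is orthogonal to the others, which are functions of $\Delta_eX$. By \eqref{eq:nonlin} and \eqref{eq:slope},
\[
bS^2\le Q+\big(\sqrt{695}\,\kappa+2\sqrt\kappa\big)^2Q\le900\,\kappa^2Q.
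\]
Thus $\gamma\ge(30\kappa)^{-2}$. Lemma \ref{lem:reduce}, part (i), and $\chi\le\bar\chi$ give the remaining claims.

(iii) Let $Z,u_1,\dots,u_T$ be independent standard normal variables, and let the first covariate be $x_t=t\eta Z+u_t$. Any other covariates are independent standard normal. The covariance of $\dot\X$ on $\mathcal V$ has eigenvalues $1$ and $1+\eta^2T(T^2-1)/12$, and we choose $\eta$ so that the latter equals $\kappa$. Let $m$ be the within transformation of $t\eta^2Z^2+2\eta Zu_t$, which is a function of $W$. For $s<t$,
\[
m_t-m_s=\frac{(x_t-x_s)^2}{t-s}-\frac{(u_t-u_s)^2}{t-s},
\]
so $\|h_e\|_0^2\le\Var((u_t-u_s)^2)=8$. On the other hand, $m_t-m_s$ is uncorrelated with $\X$ and has variance at least $2\eta^4$. By Lemma \ref{lem:reduce}, $\gamma\le4/\eta^4\le T^6/(36(\kappa-1)^2)$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:two}}]
Apply Lemma \ref{lem:hess} to $(X_1,X_2)$. The mixed derivatives of $g_2(x_2)-g_1(x_1)$ vanish, so $J^ef_e=-J^eh_e$. As in Step 1 above, $\|Jf_e\|^2=4\|J^eh_e\|^2\le2\|Jh_e\|^2$. By \eqref{eq:two-sided}, $\|f_e^\circ\|^2\le2(5/3)^3(5\kappa)^2\|h_e\|^2\le256\kappa^2\|h_e\|^2$. Finally, $f_e-f_e^\circ$ is affine in $\Delta_eX$.
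\end{proof}

\section{Proofs of Results with Gaussian Covariates}

We first need a geometric inequality. In rigidity theory, its left side is the stiffness form of a complete framework. The case $\bar x=0$ was conjectured by \citet{lnpr} and proved by \citet{wanglu}. We need a version in which the centroid is not the center of the sphere. Throughout, $\Avg$ denotes an average over periods, or over ordered pairs of periods including $s=t$.

\begin{lemma}\label{lem:sphere}
Let $x_1,\dots,x_T$ be distinct unit vectors with average $\bar x$, and let $u_{st}=(x_t-x_s)/|x_t-x_s|$. If $\sum_tv_t=0$ and $\sum_t\ip{v_t}{x_t}=0$, then
\[
\sum_{s<t}\ip{v_t-v_s}{u_{st}}^2\le\frac{1+|\bar x|}{2}\sum_{s<t}|v_t-v_s|^2.
\]
\end{lemma}

\begin{proof}
Write $v_t=a_tx_t+w_t$ with $w_t\perp x_t$. For $s\ne t$, let $g=\ip{x_s}{x_t}$, $p=\ip{w_t}{x_s}$, and $q=\ip{w_s}{x_t}$. Direct expansion gives
\[
\ip{v_t-v_s}{u_{st}}^2=\frac{1-g}{2}(a_s+a_t)^2-(a_s+a_t)(p+q)+\frac{(p+q)^2}{2(1-g)}.
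\]
The vectors $x_t-x_s$ and $x_t+x_s$ are orthogonal, so for $g>-1$ Bessel's inequality gives
\[
|w_t-w_s|^2\ge\frac{(p+q)^2}{2(1-g)}+\frac{(p-q)^2}{2(1+g)}.
\]
Multiplying by $(1+g)/2$ and adding $pq$ shows that
\[
\frac{(p+q)^2}{2(1-g)}\le\frac{1+g}{2}|w_t-w_s|^2+pq.
\]
This also holds when $g=-1$, since then $p=q=0$. We obtain a polynomial upper bound for $\ip{v_t-v_s}{u_{st}}^2$, and this polynomial is zero when $s=t$. Let $M=\Avg x_tw_t'$, and put $u_{tt}=0$. Averaging the bound over ordered pairs gives
\begin{align*}
\Avg\ip{v_t-v_s}{u_{st}}^2&\le\Avg|v_t|^2+(\Avg a_t)^2-|\Avg v_t|^2-\operatorname{tr}(MM')+\operatorname{tr}(M^2)\\
&\qquad+\Avg\ip{\bar x}{(|w_t|^2-a_t^2)x_t-2a_tw_t}.
\end{align*}
The second and third terms vanish by hypothesis, and $\operatorname{tr}(M^2)\le\operatorname{tr}(MM')$. The vector paired with $\bar x$ has norm $|v_t|^2$. So the right side is at most $(1+|\bar x|)\Avg|v_t|^2$, while $\Avg|v_t-v_s|^2=2\Avg|v_t|^2$.
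\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:gauss}}]
(i) Let $\mathsf H$ be the Hilbert space of centered linear functions of $\dot\X$, and let $P_e$ be the projection onto the span of the centered coordinates of $\Delta_eX$. The Wiener chaos decomposition identifies $L^2$ with $\bigoplus_{d\ge0}\mathrm{Sym}^d\mathsf H$, and conditional expectation given $\Delta_eX$ acts on the $d$th summand as $P_e^{\otimes d}$ \citep[Chapter 4]{janson}. Subtracting an element of $\cL$ from $m$ changes neither $H$ nor $S$. Therefore $\gamma=1-\sup_{d\ge1}\rho_d$, where
\[
\rho_d=\sup\frac{\sum_e|P_e^{\otimes d}\Delta_ev|^2}{\sum_e|\Delta_ev|^2}.
\]
The supremum is over $v_1,\dots,v_T\in\mathrm{Sym}^d\mathsf H$ with a nonzero denominator. For $d=1$, we also require $\sum_e\ip{\Delta_ev}{\beta'\Delta_eX}=0$ for all $\beta$. For $d>2$, we have $|P_e^{\otimes d}v|\le|(P_e^{\otimes2}\otimes I)v|$ and $\mathrm{Sym}^d\mathsf H\subset\mathrm{Sym}^2\mathsf H\otimes\mathsf H^{\otimes(d-2)}$. Expanding in an orthonormal basis of the last factor gives $\rho_d\le\rho_2$. Thus $\gamma=1-\max\{\rho_1,\rho_2\}$, and both suprema are finite-dimensional.

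\textit{A matrix formula.} In (ii) and (iii), $\Cov(X_s,X_t)=\ip{x_s}{x_t}\Omega$ for distinct unit vectors $x_t$, and we may take $\Omega=I$. Let $u_e=\Delta_ex/|\Delta_ex|$ and $K=(\ip{u_e}{u_{e'}})_{e,e'\in\cE}$. Let $N$ be the signed $\cE\times T$ incidence matrix, and let $\Pi$ be the orthogonal projection onto its range.

The number $\rho_d$ is the squared cosine of the angle between two subspaces: the families $(\Delta_ev)_e$, and the families $(u_e^{\otimes d}\otimes c_e)_e$ with $c_e\in\mathrm{Sym}^d\R^k$. For $d=1$, the common subspace of linear trends is removed first. Projecting the second subspace onto the first, we find that
\begin{equation}\label{eq:matrix}
\rho_2=\lambda_{\max}(\Pi\circ K\circ K),\qquad\rho_1=\lambda_{\max}\big((\Pi\circ K)|_{z^\perp}\big).
\end{equation}
Here $\circ$ is the entrywise product, and $z$ is the unit vector with $z_e\propto|\Delta_ex|$. It corresponds to linear trends and satisfies $(\Pi\circ K)z=z$. Neither $\rho_1$ nor $\rho_2$ depends on $k$ or on the orientation of the pairs.

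(ii) If $b=1$, the differences $\Delta_em$ can be chosen freely, so $\gamma=0$. Let $b\ge2$ and $n=T-b$. Call a pair \textit{mixed} if it contains exactly one base period, and orient it away from that period. We have $K=NN'/2$. By \eqref{eq:lap}, $N'N$ equals $b$ on vectors that vanish on $\cB$ and sum to zero, and equals $T$ on the orthogonal complement of these vectors and the constants.

On mixed pairs, let $A_1$ indicate a common non-base period and $A_2$ a common base period, both with unit diagonal. Then $T\Pi=NN'+b^{-1}(nA_1-\mathbf 1\mathbf 1')$, where the second term is supported on the mixed block. For $d\in\{1,2\}$ and $\theta=2^{-d}$, this gives
\begin{equation}\label{eq:exch}
\begin{gathered}
T\,\Pi\circ K^{\circ d}=(2-2\theta)I+\theta Q_d+b^{-1}\Xi_d,\\
\Xi_d=\big((n-1)(1-\theta)+\theta\big)I+\theta(n-1)A_1-\theta A_2.
\end{gathered}
\end{equation}
Here $Q_1=|N||N|'$ with entrywise absolute values, $Q_2=NN'$, and $\Xi_d$ is supported on the mixed block.

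If $n\le1$, then $\Xi_d=0$. The top eigenvalue of $Q_1$ on $z^\perp$ is $T-2$, and that of $Q_2$ is $T$. So $\rho_1=\frac12$ and $\rho_2=\frac14+\frac3{2T}$, as claimed. (This value of $\rho_1$ also follows from the spectrum of the regular simplex in \citealp{lnpr}.)

Now let $n\ge2$. On the mixed block, the joint eigenvalues of $(A_1,A_2)$ are $(b,n)$, $(b,0)$, $(0,n)$, and $(0,0)$. Let $\mathcal U$ be the $(b,0)$ eigenspace. It consists of the vectors that depend only on the non-base period and sum to zero, and $Q_1=Q_2=b$ on it.

For $d=1$, we split the space into three invariant parts of $2T\,\Pi\circ K$.
\begin{itemize}
\item On $\mathcal U$, \eqref{eq:exch} gives the eigenvalue $T+T/b$.
\item On the two-dimensional space of vectors that are constant on mixed pairs and constant on the other pairs, the trace is $2b+T+n+1$. One eigenvalue is $2T$, belonging to $z$, so the other is $b+1$.
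\item If $v$ is orthogonal to both spaces, then $A_1v=0$, and $y=|N|'v$ is supported on $\cB$ and sums to zero. Hence $|N|y$ has squared norm $(T-2)|y|^2$, which gives $v'Q_1v=|y|^2\le(T-2)|v|^2$. The eigenvalues here are at most $T+n/b$.
\end{itemize}
Therefore $\rho_1=(b+1)/(2b)$.

For $d=2$, it suffices to show that $4bT\,\Pi\circ K\circ K\preceq2T(b+1)I$. On $\mathcal U$, the left side equals $Tb+5b+3n-2$, which falls short of $2T(b+1)$ by $(b-1)(T-2)$. On $\mathcal U^\perp$, we have $Q_2\preceq T$ and $4\Xi_2\preceq(n-1)(b+2)$. So the left side is at most $6b+Tb+(n-1)(b+2)$, which falls short of $2T(b+1)$ by $(b-1)(b-2)$. Thus $\rho_2\le\rho_1$ and $\gamma=(b-1)/(2b)$.

(iii) Here $|\bar x|=c$. In the definition of $\rho_1$ with $k=1$, we may assume $\sum_tv_t=0$, and the constraint then becomes $\sum_t\ip{v_t}{x_t}=0$. Lemma \ref{lem:sphere} gives $\rho_1\le\rho:=(1+c)/2$. By \eqref{eq:matrix}, $\Pi\circ K\preceq\rho I+(1-\rho)zz'$. Since $K$ is a correlation matrix, the Schur product theorem gives
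\[
\Pi\circ K\circ K\preceq\rho I+(1-\rho)\,(zz')\circ K.
\]
The matrix $(zz')\circ K$ is the Gram matrix of the vectors $\Delta_ex$, divided by its trace. Its largest eigenvalue is $\omega$, because $\sum_e\Delta_ex\,\Delta_ex'=T\sum_t(x_t-\bar x)(x_t-\bar x)'$. Hence $1-\rho_2\ge(1-\rho)(1-\omega)$, and the claim follows.

(iv) Normalize $\E_0X_t=0$ and $\Var(X_t)=I$, and let $\Gamma(j)$ be the autocovariance at lag $j$. Let $x_t$ be the isometry $\beta\mapsto\beta'X_t$ from $\R^k$ into the Gaussian space of the process. Comparing with the block Toeplitz Gram matrix gives
\[
\lambda_T:=\|\Avg x_tx_t^*\|\le T^{-1}\sum_{|j|<T}\|\Gamma(j)\|\to0.
\]
Fix $\eta\in(0,1)$ and choose $j_0$ such that $\|\Gamma(j)\|\le\eta$ for $|j|>j_0$. Take $d\in\{1,2\}$ and an admissible $v$ with $\sum_tv_t=0$, so that $\sum_e|\Delta_ev|^2=T^2\Avg|v_t|^2$. Pairs at distance at most $j_0$ contribute at most $4j_0/T$ to the ratio defining $\rho_d$. For the other pairs,
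\[
|P_e^{\otimes d}\Delta_ev|^2\le(2-2\eta)^{-d}\,\big|(x_t^*-x_s^*)^{\otimes d}(v_t-v_s)\big|^2.
\]
Expand the last vector, and put $a_t=(x_t^*)^{\otimes d}v_t$. Two of the terms form $a_t-(-1)^da_s$. Its mean square over ordered pairs is at most $2\Avg|v_t|^2$, where for $d=1$ we use the constraint $\sum_ta_t=0$. Each of the at most six other terms applies $x_s^*$ to $v_t$ or $x_t^*$ to $v_s$, and so has mean square at most $\lambda_T\Avg|v_t|^2$. Therefore
\[
\rho_d\le\frac{4j_0}{T}+\frac{(\sqrt2+6\sqrt{\lambda_T})^2}{2(2-2\eta)^d}.
\]
Letting $T\to\infty$ and then $\eta\to0$ gives $\liminf\gamma\ge1/2$.

For the reverse inequality, let $m$ be the within transformation of $(\beta'X_1,0,\dots,0)'$ with $|\beta|=1$. Only the pairs $\{1,t\}$ have nonzero differences, and $\Var(\beta'X_1|X_t-X_1)\to1/2$. Hence $TH^2=T/2+o(T)$. Also, $TS^2=T-1-q'M^{-1}q$, where $q=\sum_t\Cov(X_1-X_t,\beta'X_1)$ and $M=\sum_e\Var(\Delta_eX)$. We have $|q|\le2T$, and $M\succeq(T^2/2)I$ for large $T$. So $TS^2=T-O(1)$, and Lemma \ref{lem:reduce} gives $\limsup\gamma\le1/2$.
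\end{proof}

\end{document}
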